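# Arnold's diffusion in isochronous systems: the fastest drift at every frequency

Claude

*Autonomous unpublished manuscript*

*Abstract: for a pendulum coupled with strength $\varepsilon$ to two isochronous rotators, with any irrational frequency ratio, the least drift time is shown to be of order $\varepsilon^{-1}$ times the smaller of $\log\varepsilon^{-1}$ and the $\varepsilon$-return time of the rotators. The logarithm can therefore be beaten. For couplings of Arnold's type the exact constant is found, and it has a sharp arithmetic transition.*

*Keywords: Arnold's diffusion, diffusion time, Liouville frequencies, averaging*

## §1. Introduction.

The drift of the actions in the isochronous variant of Arnold's example, [A], has been timed with increasing accuracy. The construction of [CG] gives a time superexponential in $\varepsilon^{-1}$, and the elastic chains of [G] give an exponential one (formula (6.5) there). A power of $\varepsilon^{-1}$ is obtained in [BCV]. The best bound, $O(\varepsilon^{-1}\log\varepsilon^{-1})$, is due to Berti and Bolle, [BB], and has a geometric proof in [F]. These results assume diophantine frequencies.

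The speed $\varepsilon/\log\varepsilon^{-1}$, discussed in [L1], is usually called maximal. For anisochronous systems [BBB] proves that it is attained and cannot be exceeded. See also [T], and [DS] for explicit constants along special orbits.

We show that in isochronous systems the logarithm is only one of two competing time scales. The other is the time the rotators take to come back within $\varepsilon$ of their initial phases. When this time is the shorter one, the pendulum can lock to it, far outside the chaotic layer, and the drift is faster than in [BB]. We also prove that no motion does better than these two mechanisms.

This gives the order of the least drift time at every nonresonant frequency (theorem 1). For couplings of Arnold's type it also gives the exact constant (theorem 2), which sharpens [BB] in the diophantine case as well.

The model is that of [G]:

$$H=\omega\cdot A+E+\varepsilon f(\varphi,\alpha),\qquad E=\frac{I^2}{2}+g^2(\cos\varphi-1),\tag{1.1}$$

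with $(I,\varphi)\in\mathbb R\times\mathbb T$, $(A,\alpha)\in\mathbb R^2\times\mathbb T^2$, $g,\varepsilon>0$ and $f$ a real trigonometric polynomial. No parity is required of $f$, and we assume only that $\omega_2/\omega_1$ is irrational.

Let $w=(\omega_2,-\omega_1)/|\omega|$, and let $\mathcal T(A)$ be the unperturbed torus $I=\varphi=0$ with actions $A$. For $D\neq0$ the *least drift time* is

$$T(\varepsilon,D)=\inf\{t>0:\ w\cdot(A(t)-A(0))=D\ \text{ for some motion with }|E(0)|\le g^2\}.\tag{1.2}$$

Throughout, $L=\log\varepsilon^{-1}$, and $\varepsilon$ is taken small after all other parameters are fixed. Constants $C,c$ do not depend on $\varepsilon$. We write $X=O^*(Y)$ if $|X|\le L^b|Y|$ for some $b$ independent of $\varepsilon$.

## §2. Flow near the separatrices.

The separatrices $\varphi_\pm(t)=4\arctan e^{\pm gt}$ define the Melnikov potentials

$$\Gamma_\pm(\alpha)=\int_{-\infty}^{\infty}\big[f(\varphi_\pm(t),\alpha+\omega t)-f(0,\alpha+\omega t)\big]\,dt,\qquad \Gamma=\Gamma_+ .\tag{2.1}$$

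In all proofs we take $g=1$, by a change of units. We also take $f(0,\alpha)=0$. Indeed, subtracting $f(0,\alpha)$ leaves $I,\varphi,\alpha$ unchanged and alters $A(t)$ by $O(\varepsilon)$ for all times, because $f$ has finitely many harmonics. Then $f$ and its $\alpha$-derivatives are $O(|\sin\frac\varphi2|)$.

The period $P(E)$ of the free pendulum satisfies, as $E\to0$ (appendix A1),

$$P=\log\frac{32}{E}+o(1)\ \ \text{(rotations)},\qquad P=2\log\frac{32}{|E|}+o(1)\ \ \text{(librations)}.\tag{2.2}$$

Call *passages* the instants $t_i$ at which $\varphi=\pi$ mod $2\pi$.

**Lemma 1:** *Let $h$ be small and let a motion, perturbed or not, have $|E|\le h$ on $[t',t'']$. Then $t_{i+1}-t_i\ge\log h^{-1}-C$ and, for $k=0,1$,*

$$\int_{t'}^{t''}\partial_\alpha^kf\,dt=\sum_i\partial^k_\alpha\Gamma_\pm(\alpha(t_i))+O\big(h^{1/4}(t''-t')\big)+O(1),\tag{2.3}$$

*where the sign is that of $I(t_i)$. The term $O(1)$ is absent if $|\sin\frac\varphi2|<h^{1/4}$ at both ends.*

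*Proof.* Write $\varphi=4\arctan e^u$ mod $2\pi$. Then $|\sin\frac\varphi2|=1/\cosh u$, and $\dot\varphi=I$ gives $\dot u^2=1+\frac12E\cosh^2u$. So $u$ is monotonic while $|u|\le\frac12\log h^{-1}$, and there $|t-t_i|=|u|+O(he^{2|u|})$. This proves the first claim.

Consider the time windows in which $|u|\le\frac14\log h^{-1}$. In a complete window $u=\pm(t-t_i)+O(h^{1/2})$, so the window contributes $\partial^k_\alpha\Gamma_\pm(\alpha(t_i))+O(h^{1/4})$. Outside the windows the integrand is $O(h^{1/4})$. At most two windows are incomplete, and they contribute $O(1)$. Under the last hypothesis none is incomplete. ∎

Since $\dot A=-\varepsilon\partial_\alpha f$, we get a speed limit. If $|E|\le h$ on $[0,t]$ and $e$ is a unit vector then, as $h\to0$,

$$|e\cdot(A(t)-A(0))|\le\Big(\max_{\pm,\alpha}|e\cdot\partial_\alpha\Gamma_\pm|+o(1)\Big)\frac{\varepsilon t}{\log h^{-1}}+O(\varepsilon).\tag{2.4}$$

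## §3. Drift points and return times.

(1) Put $\partial_\omega=\omega\cdot\partial_\alpha$. We call $\alpha^*$ a *drift point* with velocity $v_*\ne0$ if

$$\partial_\alpha\Gamma(\alpha^*)=-v_*w,\qquad \partial_\omega^2\Gamma(\alpha^*)\neq0.\tag{3.1}$$

We call $f$ *elastic* if it has drift points with velocities of both signs.

This holds whenever $\Gamma$ has a critical point with invertible Hessian $Q$ and $w\cdot Q^{-1}w\neq0$. Indeed $\partial_\alpha\Gamma$ is then a local diffeomorphism, and $w\cdot Q^{-1}w=\omega\cdot Q\omega/(|\omega|^2\det Q)$. So elasticity covers the first order form of condition (6.1) of [G], and the nondegenerate minimum of [BB].

(2) For $m\in\mathbb Z^2$ define real numbers $t_m,\delta_m$ by $t_m\omega=2\pi m+\delta_mw$. For small $r>0$ set

$$\Theta(r)=\min\{t_m:\ t_m>0,\ |\delta_m|\le r\},\qquad \Lambda(r)=\min\{g^{-1}\log r^{-1},\ \Theta(r)\}.\tag{3.2}$$

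Thus $\Theta(r)$ is the time of first return of the rotators within distance $r$. It diverges as $r\to0$.

(3) Let $q_n$ be the denominators of the convergents of $\omega_2/\omega_1$. By their best approximation property there are numbers $r_n\asymp1/q_{n+1}$ such that $\Theta(r)=2\pi q_n/|\omega_1|+o(1)$ for $r_n\le r<r_{n-1}$. Hence

$$\liminf_{r\to0}\frac{\Lambda(r)}{\log r^{-1}}=\frac1{\max(g,\beta)},\qquad\limsup_{r\to0}\frac{\Lambda(r)}{\log r^{-1}}=\frac1g,\qquad\beta\overset{def}{=}\frac{|\omega_1|}{2\pi}\limsup_n\frac{\log q_{n+1}}{q_n}.\tag{3.3}$$

**Theorem 1:** *Let $f$ be elastic. There is $C=C(f,\omega,g)$ such that, for each $D\ne0$ and all small enough $\varepsilon$,*

$$\frac1C\,\frac{|D|}{\varepsilon}\,\Lambda\Big(\frac{C\varepsilon}{|D|}\Big)\ \le\ T(\varepsilon,D)\ \le\ C\,\frac{|D|}{\varepsilon}\,\Lambda\Big(\frac{\varepsilon}{C|D|}\Big).\tag{3.4}$$

*The lower bound does not need elasticity. For any $A_0$, the upper bound is realized by a motion which starts within $o(1)$ of $\mathcal T(A_0)$ and ends within $o(1)$ of $\mathcal T(A_0+Dw)$.*

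Say that $f$ is *of Arnold's type* if $f=f_1(\varphi)\cos\alpha_1+f_2(\varphi)\cos\alpha_2$ with $f_1,f_2$ even, and if in $\Gamma_\pm=M_1\cos\alpha_1+M_2\cos\alpha_2$ one has $M_1M_2\neq0$. An example, for every $\omega$, is $f_1=f_2=\cos\varphi-1$, for which $M_i=-2\pi\omega_i/(g^2\sinh\frac{\pi\omega_i}{2g})$. Put

$$v=|\omega|\,\min\{|M_1/\omega_2|,\ |M_2/\omega_1|\}.$$

**Theorem 2:** *Let $f$ be of Arnold's type. For every $\eta>0$ there is $C$ such that, for each $D\neq0$ and all small enough $\varepsilon$,*

$$(1-\eta)\frac{|D|}{v\varepsilon}\,\Lambda\Big(\frac{C\varepsilon}{|D|}\Big)\le T(\varepsilon,D)\le(1+\eta)\frac{|D|}{v\varepsilon}\,\Lambda\Big(\frac{\varepsilon}{C|D|}\Big).\tag{3.5}$$

*Consequently, by (3.3),*

$$\liminf_{\varepsilon\to0}\frac{\varepsilon\,T}{\log\varepsilon^{-1}}=\frac{|D|}{v\max(g,\beta)},\qquad\limsup_{\varepsilon\to0}\frac{\varepsilon\,T}{\log\varepsilon^{-1}}=\frac{|D|}{v\,g}.\tag{3.6}$$

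*Remarks:*

(a) For elastic $f$, the order of $T$ is $\varepsilon^{-1}\log\varepsilon^{-1}$ *if and only if* $\beta<\infty$.

(b) For fixed $D$, (3.4) gives $T\le C'q_n/\varepsilon$ whenever $\varepsilon$ is small and $\varepsilon\ge C'/q_{n+1}$. If $q_{n+1}\ge\exp\exp q_n$ infinitely often, then $T=O(\varepsilon^{-1}\log\log\varepsilon^{-1})$ on a sequence of intervals accumulating at $0$. In the same way $\log\log$ can be replaced by any function diverging at infinity, each time for a dense $G_\delta$ set of frequency ratios. On the other hand $\varepsilon T\to\infty$ in all cases.

(c) In theorem 2, $T\sim|D|(vg\varepsilon)^{-1}\log\varepsilon^{-1}$ holds exactly when $\beta\le g$, hence for all diophantine $\omega$. The transition occurs where $\beta$ equals the Lyapunov exponent of the pendulum. A threshold of the same form is known for the almost Mathieu operator, [AYZ].

## §4. Averaging outside the layer.

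As in the stability proof of [BBB], we treat separately a thin layer around the separatrices and use normal forms outside it. Fix $\eta\in(0,\frac12]$ and a reference orbit of the free pendulum, with energy $E_0$ and period $P_0$, such that

$$\tfrac12\varepsilon^{1-\eta}\le|E_0|\le\tfrac54.\qquad\text{Set }\ \lambda=(\varepsilon/|E_0|)^{1/2}.\tag{4.1}$$

Then $c\le P_0\le2L+C$ and $\frac12\varepsilon^{1/2}\le\lambda\le2\varepsilon^{\eta/2}$. In particular $O^*(\lambda)=o(1)$.

Near this orbit we use as coordinates $x=P(E)-P_0$ and the usual angle $\theta$, counted from $\varphi=\pi$. Let $\Omega(x)=2\pi/(P_0+x)$ and $E'=dE/dx$. Appendix A1 shows that $|E'|\asymp|E_0|$ and that $f$ is holomorphic and bounded, uniformly in $E_0$, for

$$|x|<c_0,\qquad|\mathrm{Im}\,\theta|,\ |\mathrm{Im}\,\alpha_i|<c_0/L.\tag{4.2}$$

The equations of motion are

$$\dot\theta=\Omega+\varepsilon\frac{\Omega}{E'}\partial_xf,\qquad\dot x=-\varepsilon\frac\Omega{E'}\partial_\theta f,\qquad\dot\alpha=\omega,\qquad\dot A=-\varepsilon\partial_\alpha f,\tag{4.3}$$

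so the effective size of the perturbation is $\lambda^2$. For a subgroup $\mathcal L\subset\mathbb Z^3$, let $f_{\mathcal L}$ be the sum of the Fourier terms $e^{i(\nu\cdot\alpha+n\theta)}$ of $f$ with $(\nu,n)\in\mathcal L$. The following version of the normal form lemma of [P] is proved in appendix A2.

**Lemma 2:** *There is $b_0$ with the following property. Let $x_1$ be real, $0<\gamma,r\le1$ and $|x_1|+r\le c_0$. Suppose that $\zeta=\lambda^2/(\gamma r)\le L^{-b_0}$ and that*

$$|\nu\cdot\omega+n\Omega(x)|\ge\gamma\qquad\text{for }|x-x_1|<r,\ \ (\nu,n)\notin\mathcal L,\ \ |\nu|+|n|\le L^4 .$$

*Then, for $|x-x_1|<r/2$ and on half the strip (4.2), there is a real analytic canonical change of coordinates after which*

$$H=\omega\cdot A+E(x)+\varepsilon Z+\varepsilon^{20}R,\qquad Z=f_{\mathcal L}+O^*(\zeta),\quad|R|\le1.\tag{4.4}$$

*The functions $Z,R$ do not depend on $A$, and $Z$ has only harmonics in $\mathcal L$. The change fixes $\alpha$ and moves $x,\theta,A$ by $O^*(\zeta r),O^*(\zeta),O^*(\varepsilon/\gamma)$. The exponents implicit in these $O^*$ are smaller than $b_0$.*

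**Lemma 3:** *Suppose that a motion has energy $E_0$, with $\varepsilon^{1-\eta}\le|E_0|\le1$, at some instant of $[0,L^2/\varepsilon]$. Then $|x|\le\rho\overset{def}{=}L^{15+b_0/2}\lambda$ on the whole interval.*

*Proof.* There are $O(L^{12})$ numbers $-\nu\cdot\omega/n$ with $n\ne0$ and $|\nu|+|n|\le L^4$. The interval $\Omega([\rho/2,\rho])$ has length at least $c\rho L^{-2}$. So there is $x_1\in[\rho/2,\rho]$ such that $\Omega(x_1)$ is at distance at least $c\rho L^{-14}$ from all these numbers.

Lemma 2 applies with $\mathcal L=\{n=0\}$ and $\gamma=r=\rho L^{-15}$. In the new coordinates $\dot x=O(\varepsilon^{18})$. A motion which reaches $x_1$ therefore stays within $r/4$ of it for a time $L^2/\varepsilon$, forwards and backwards, and cannot visit $x=0$. The same holds on the negative side. ∎

Let $j_0\ge1$ bound $|\det(\nu,\nu')|$ over the $\alpha$-harmonics $\nu,\nu'$ of $f$.

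**Lemma 4:** *For a motion as in lemma 3, either $A(t)-A(0)=o(1)$ on $[0,L^2/\varepsilon]$, or there are $m\in\mathbb Z^2$ and an integer $1\le j\le j_0$ with*

$$t_m=jP_0+O^*(\lambda),\qquad\delta_m=O^*(\lambda).\tag{4.5}$$

*Proof.* Let $\gamma_1=L^6\rho$. Call a harmonic $\nu\neq0$ of $f$ *resonant* if $\mathrm{dist}(P_0\,\nu\cdot\omega,2\pi\mathbb Z)\le\gamma_1$. If two independent harmonics $\nu,\nu'$ are resonant, Cramer's rule gives $jP_0\omega=2\pi m+O(\gamma_1)$ with $j=|\det(\nu,\nu')|$. This is (4.5).

Otherwise the resonant harmonics, if any, are parallel to one harmonic $\nu_0$. For a nonresonant $\nu$ let $f_\nu(x,\theta)e^{i\nu\cdot\alpha}$ be the corresponding term of $f$, and put

$$\chi=\sum_n\frac{f_{\nu,n}(0)\,e^{i(\nu\cdot\alpha+n\theta)}}{i(\nu\cdot\omega+n\Omega(0))}.$$

The divisors exceed $\gamma_1/P_0$ in modulus, and $|f_{\nu,n}|\le Ce^{-c_0|n|/L}$. Hence $\chi$ and $\partial_\theta\chi$ are $O(L^3/\gamma_1)$. By lemma 3, $\dot\theta=\Omega(0)+O(\rho)$ and $f_\nu(x,\theta)=f_\nu(0,\theta)+O(\rho)$. So $\dot\chi=f_\nu e^{i\nu\cdot\alpha}+O(L^{-3})$, and this term changes $A$ by $O(\varepsilon L^3/\gamma_1)+O(L^{-1})=o(1)$.

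Thus $A(t)-A(0)$ is within $o(1)$ of $\mathbb R\nu_0$. Conservation of $H$ and lemma 3 give $\omega\cdot(A(t)-A(0))=o(1)$. Since $\omega\cdot\nu_0\neq0$, the first alternative holds. ∎

## §5. Double resonances. Proof of the lower bounds.

Suppose that $|\delta_m|\le L^{-6}$ and that a free orbit $\varphi_*(t)$, with energy $E_*$ in the range (4.1), has period $P_*=t_m/j$, $1\le j\le j_0$. Take it as the reference orbit. Put $\Omega_*=2\pi/P_*$ and $\omega_*=2\pi m/t_m$. We average around the periodic flow with frequencies $(\omega_*,\Omega_*)$, in the manner of [L2]. One has

$$\nu\cdot\omega+n\Omega=\frac{2\pi}{t_m}(\nu\cdot m+jn)+\frac{\delta_m}{t_m}\,\nu\cdot w+n(\Omega-\Omega_*).$$

Since $c\le t_m\le CL$, lemma 2 applies with $\mathcal L=\{\nu\cdot m+jn=0\}$, $x_1=0$, $r=L^{-6}$ and $\gamma=L^{-2}$. We work in the new coordinates, in which $x$ and $A$ differ from the old ones by $O^*(\lambda^2)$ and $O^*(\varepsilon)$.

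Lift $\theta$ to $\mathbb R$. The function $Z$ depends on the angles only through $\psi=\alpha-m\theta/j$. Write $t_mZ=z(x,\psi)$, which is $2\pi$-periodic in each component of $\psi$. Define

$$s=t-\frac{\theta-\theta(0)}{\Omega_*},\qquad y=\frac{\delta_mt}{t_m},\qquad\tau=\frac{\lambda t}{t_m},\qquad p=-\frac\lambda\varepsilon\int_0^x\frac{\Omega_*}{\Omega(\xi)}E'(\xi)\,d\xi .$$

Then $|p|\asymp|x|/\lambda$ and $\psi=\psi(0)+yw+s\,\omega_*$. Set

$$G(p,s,y)=-\frac j\varepsilon\int_0^x\xi\,E'(\xi)\,d\xi+z(x,\psi),$$

a function of period $t_m$ in $s$. Substitution in (4.3), with $Z$ in place of $f$, gives a *slow pendulum* with a slowly varying parameter $y$:

$$\frac{ds}{d\tau}=\partial_pG,\qquad\frac{dp}{d\tau}=-\partial_sG,\qquad\frac{dy}{d\tau}=\kappa\overset{def}{=}\frac{\delta_m}\lambda,\qquad\dot A=-\frac\varepsilon{t_m}\partial_\psi z.\tag{5.1}$$

The remainder $\varepsilon^{20}R$ adds to (5.1) terms which are $O(\varepsilon^{15})$ together with their time derivatives. For $t\le L^2/\varepsilon$ they contribute $O(\varepsilon^{10})$ to the estimates below, and we omit them. Since $\partial_yG=w\cdot\partial_\psi z$,

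$$\delta_m\,w\cdot A+\varepsilon G=\text{const}.\tag{5.2}$$

Taylor's formula in $x$, (4.4) and Cauchy's estimates give, for $p=O^*(1)$,

$$G=\frac a2p^2+z_0(\psi)+O^*(\lambda),\qquad z=z_0+O^*(\lambda),\qquad z_0(\psi)=\int_{-t_m/2}^{t_m/2}f(\varphi_*(t),\psi+\omega_*t)\,dt,\tag{5.3}$$

with the same errors for derivatives of any fixed order. Here $a=-j|E_*|/E'(0)$. So $|a|\asymp1$, and $a>0$ for rotations.

The integral of $|\sin\frac{\varphi_*}2|$ over a period is at most $2\pi$. For rotations this follows from $|I|\ge2|\sin\frac\varphi2|$, and for librations from the substitution $\xi=\cos\frac\varphi2$. Hence $z_0$ and its gradient are bounded by constants depending only on $f$. In particular

$$|G-\tfrac a2p^2|\le C_0,\qquad C_0=C_0(f).\tag{5.4}$$

The next lemma says that a detuning $|\delta_m|$ much larger than $\varepsilon$ stops the drift.

**Lemma 5:** *If $p=O^*(1)$ on $[0,L^2/\varepsilon]$, then on this interval*

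$$|\delta_m|\,|w\cdot(A(t)-A(0))|\le6C_0\varepsilon+o(|\delta_m|).$$

*Proof.* We have $|G|\le L^b$ for some $b$. If $|\delta_m|\ge\varepsilon L^{b+1}$, the claim follows from (5.2). Otherwise $\kappa=O^*(\varepsilon^{1/2})$ and $y=O^*(1)$. In this case we bound the oscillation of $G$ by means of the classical adiabatic invariant, [AKN]. We may assume $a>0$, changing the signs of $G$ and $\tau$ if necessary.

Consider a time interval on which the value $\mathcal E$ of $G$ is at least $2C_0$. By (5.3) and (5.4), $p$ and $\partial_pG$ stay away from $0$ there. So $s$ can serve as time, and $G=\mathcal E$ can be solved as $p=\Pi(\mathcal E,s,y)$. The function $\Pi$ has constant sign and period $t_m$ in $s$, and it is $O^*(1)$ with two derivatives. Equations (5.1) become

$$\frac{d\mathcal E}{ds}=-\kappa\,\partial_y\Pi,\qquad\frac{dy}{ds}=\kappa\,\partial_{\mathcal E}\Pi .$$

Let $\bar\Pi(\mathcal E,y)$ be the $s$-average of $\Pi$. Then

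$$\frac{d\bar\Pi}{ds}=\kappa\,(\partial_y\bar\Pi\,\partial_{\mathcal E}\Pi-\partial_{\mathcal E}\bar\Pi\,\partial_y\Pi).$$

The bracket has zero $s$-average. It therefore equals $\partial_sB$, where $B(\mathcal E,s,y)$ is periodic in $s$ and is $O^*(1)$ with its first derivatives. Hence $\frac d{ds}(\bar\Pi-\kappa B)=O^*(\kappa^2)$. The variation of $\kappa s$ is $O^*(1)$, like that of $y$. So $\bar\Pi$ varies by $O^*(\kappa)$.

By (5.4), $|\frac a2\bar\Pi^2-\mathcal E|\le C_0$. Thus $\mathcal E$ varies by at most $2C_0+o(1)$ on any such interval. Since always $G\ge-C_0$, the total oscillation of $G$ is at most $5C_0+o(1)$. Now use (5.2). ∎

**Lower bound in theorem 1.** Let a motion with $|E(0)|\le1$ drift by $D$ in time $t$. We may suppose $t\le L^2/\varepsilon$, since otherwise the bound is trivial. If $|E|\le\varepsilon^{1-\eta}$ on $[0,t]$, put $h=\varepsilon^{1-\eta}$.

If not, lemmas 3 and 4 apply, and (4.5) must hold. The orbit of the same family with period $t_m/j$ has energy $E_*=E_0(1+o(1))$, and relative to it $p=O^*(1)$ at all times. Lemma 5 gives $|\delta_m|\le r_\varepsilon\overset{def}{=}7C_0\varepsilon/|D|$. Hence $t_m\ge\Theta(r_\varepsilon)$, that is,

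$$P_0\ge\Theta(r_\varepsilon)/j_0-o(1).\tag{5.5}$$

Put $h=2|E_0|$. By (2.2), $\log h^{-1}\ge\Theta(r_\varepsilon)/(2j_0)-C$.

In both cases $|E|\le h$ on $[0,t]$, $h\to0$, and $\log h^{-1}\ge c\Lambda(r_\varepsilon)$. The speed limit (2.4) with $e=w$ gives the lower bound in (3.4).

**Lower bound in theorem 2.** Now $j_0=1$. For rotations, (5.5) and (2.2) give $\log h^{-1}\ge\Theta(r_\varepsilon)-C$.

Along a libration $\varphi(t+P/2)=-\varphi(t)$ mod $2\pi$. Since $f$ is even in $\varphi$, only even $n$ occur in its Fourier series. The proof of lemma 4 then works with $P_0/2$ in place of $P_0$. It gives $m'$ with $t_{m'}=P_0/2+O^*(\lambda)$ and $\delta_{m'}=O^*(\lambda)$. Lemma 5, applied with $m=2m'$ and $j=1$, gives $|\delta_{m'}|\le r_\varepsilon$. So $P_0/2\ge\Theta(r_\varepsilon)-o(1)$, and again $\log h^{-1}\ge\Theta(r_\varepsilon)-C$.

In every case, then, $\log h^{-1}\ge(1-2\eta)\Lambda(r_\varepsilon)$. Conservation of $H$ gives $A(t)-A(0)=Dw+o(1)$. Taking for $e$ the two coordinate vectors in (2.4), we find

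$$|D|\,|w_i|\le(|M_i|+o(1))\,\frac{\varepsilon t}{\log h^{-1}}+o(1),\qquad i=1,2.$$

Since $v=\min_i|M_i/w_i|$ and $\eta$ is arbitrary, the lower bound in (3.5) follows. ∎

## §6. Fast diffusion: two mechanisms.

Fix $\eta\in(0,\frac12]$ and a drift point $\alpha^*$ with $v_*D>0$. Let $V(s)=\Gamma(\alpha^*+\omega s)$. Choose $\sigma>0$ so that $V''\neq0$ on $[-\sigma,\sigma]$ and

$$|\partial_\alpha\Gamma(\alpha)+v_*w|\le\tfrac14\eta|v_*|\qquad\text{for }|\alpha-\alpha^*|\le2|\omega|\sigma.\tag{6.1}$$

Since $V'(0)=0$, the numbers $V'(\pm\sigma)$ have opposite signs.

**Proposition 1 (locking to a return time):** *There is $c_1>0$, independent of $D$, such that for small $\varepsilon$ the conditions $|\delta_m|\le c_1\varepsilon/|D|$ and $0<t_m\le(1-\eta)L$ imply $T\le t_1\overset{def}{=}(1+\eta)Dt_m/(v_*\varepsilon)$.*

*Proof.* As $\varepsilon\to0$ we have $t_m\to\infty$. The rotation with $I>0$ and period $t_m$ has energy $E_*\sim32e^{-t_m}\ge\varepsilon^{1-\eta}$. So §5 applies with $j=1$ and $a>0$. Lemma 1, applied to $\varphi_*$, shows that $z_0=\Gamma+o(1)$ in the $C^1$ norm.

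Take $\theta(0)=0$, $\psi(0)=\alpha^*$ and $p(0)$ bounded. For $t\le t_1$ we have $|y|\le2c_1/|v_*|$. Since $\dot G=\dot y\,\partial_yG$, the value of $G$ varies by $O(c_1)$. Hence $p$ stays bounded and the coordinates remain valid. While $|s|\le\sigma$, (5.1) and (5.3) give

$$G=\tfrac a2p^2+V(s)+O(c_1)+o(1),\qquad\frac{d^2s}{d\tau^2}=-aV'(s)+O(c_1)+o(1).\tag{6.2}$$

We claim that, if $c_1$ is small, some choice of $p(0)$ keeps $|s|<\sigma$ for all $t<t_1$.

If $V''>0$, take $p(0)=0$. Since $V(\pm\sigma)>V(0)$, the first relation in (6.2) forbids $|s|=\sigma$.

If $V''<0$, we use Ważewski's argument. At $s=\pm\sigma$ the acceleration has the sign of $s$. So the first arrival at $|s|=\sigma$ occurs with nonzero velocity. The values of $p(0)$ leading to a first exit, before $t_1$, through $+\sigma$ and through $-\sigma$ thus form two disjoint open sets.

Choose $p_0>0$ with $ap_0^2/2=\operatorname{osc}\Gamma+1$. The data $p(0)=\pm p_0$ exit through $\pm\sigma$ at $\tau=O(1)$, whereas $\lambda t_1/t_m\to\infty$. Since $[-p_0,p_0]$ is connected, one of its points belongs to neither set. This proves the claim.

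On the motion found, $\dot A=-\varepsilon t_m^{-1}(\partial_\alpha\Gamma(\psi)+o(1))$, with $\psi$ in the ball of (6.1). Hence $w\cdot\dot A/v_*\ge(1-\eta/3)\varepsilon/t_m$, and the drift $D$ is completed before $t_1$. ∎

For diophantine $\omega$ the order of magnitude in the next statement is that of [BB]. We need the constant, and all irrational ratios. The proof is a nested interval argument for the separatrix map, close in spirit to [G] and [T].

**Proposition 2 (steering in the layer):** *For small $\varepsilon$, $T\le(1+\eta)DL/(v_*\varepsilon)$.*

*Proof.* Choose $k>0$ and a ball $U$ around $\alpha^*$, of radius at most $|\omega|\sigma$, such that for $\alpha\in U$ the numbers $\partial_\omega\Gamma(\alpha\pm\omega\sigma)$ have opposite signs and modulus at least $3k$. By minimality of the linear flow there is $T_0$ such that every orbit segment of duration $T_0$ meets $U$. Put $k'=k\exp(-T_0-4\sigma-2)$ and $J=[k'\varepsilon,k\varepsilon]$.

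Take $\alpha(t)=\alpha^*+\omega t$, lift $\varphi$ to $\mathbb R$, and consider motions with $I>0$. Let $e_n$ be the value of $E$ on the section $\varphi=2\pi n-\varepsilon^{1/4}$. In this proof $t_n$ denotes the passage at $\varphi=(2n+1)\pi$.

Suppose $e_n\in J$, and put $\xi=\varphi-2\pi n$. Since $dE/d\varphi=-\varepsilon\partial_\varphi f$, for $|\xi|\le\pi$ we have

$$|E-e_n|\le C\varepsilon(|\xi|+\varepsilon^{1/4}),\qquad\text{hence}\qquad I^2=\big(4\sin^2\tfrac\xi2+2e_n\big)\big(1+O(\varepsilon^{1/4})\big).$$

So the pendulum goes over the top. It also reaches the next section, because $E=O(\varepsilon)$. By (2.2),

$$t_n-t_{n-1}=\log(32/e_n)+o(1).\tag{6.3}$$

Lemma 1 with $h=C\varepsilon$, and conservation of $H$, give the increments from the $n$-th section to the next:

$$\Delta A=-\varepsilon\big(\partial_\alpha\Gamma(\alpha(t_n))+o(1)\big),\qquad e_{n+1}-e_n=\varepsilon\big(\partial_\omega\Gamma(\alpha(t_n))+o(1)\big).\tag{6.4}$$

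Consider the motions with $e_0=k\varepsilon$, parametrized by the time at which they cross the section $n=0$. All crossings are transversal, so $e_n$ and $t_n$ are continuous in the parameter. We construct nested compact parameter intervals $S_n$, and times $\bar t_n$ with $\alpha(\bar t_n)\in U$. On $S_n$ we require that $e_n\in J$ and that the range of $t_n$ be exactly $[\bar t_n-\sigma,\bar t_n+\sigma]$. For $n=0$ this is possible with $\bar t_0=0$, since $t_0$ takes all real values.

Given $S_n$, (6.4) shows that $e_{n+1}$ takes on it both a negative value and a value above $k\varepsilon$. Restrict to a subinterval on which the range of $e_{n+1}$ is exactly $J$. There, by (6.3), $t_{n+1}$ covers an interval of length at least

$$\log(k/k')-2\sigma-o(1)>T_0+2\sigma .$$

This interval contains some $[\bar t_{n+1}-\sigma,\bar t_{n+1}+\sigma]$ with $\alpha(\bar t_{n+1})\in U$. A further restriction gives $S_{n+1}$.

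For a parameter in $\bigcap_nS_n$, each step lasts $L+O(1)$. By (6.1) and (6.4), it increases $w\cdot A/v_*$ by at least $(1-\eta/3)\varepsilon$. The bound follows. ∎

**Upper bounds in theorems 1 and 2.** Let $r=c_1\varepsilon/|D|$. Use proposition 1 if $\Theta(r)\le(1-\eta)L$, and proposition 2 otherwise. In both cases

$$T\le\frac{1+\eta}{1-\eta}\,\frac{D}{v_*\varepsilon}\,\Lambda(r).$$

The motions constructed are rotations with $E=o(1)$. Prolonged by at most one turn at each end, they start and finish with $I$ and $\sin\frac\varphi2$ of size $o(1)$. Conservation of $H$ gives a total increment $Dw+o(1)$ of $A$. As $A(0)$ is arbitrary, theorem 1 is proved.

For $f$ of Arnold's type, (3.1) requires $M_i\sin\alpha_i^*=v_*w_i$, $i=1,2$. If $0<|v_*|<v$ this can be solved with $M_i\cos\alpha^*_i<0$ for both $i$, and then $\partial_\omega^2\Gamma(\alpha^*)>0$. Taking $|v_*|$ close to $v$ and $\eta$ small completes the proof of theorem 2. ∎

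## §7. Concluding remarks. More rotators?

(1) If $\partial^2_\omega\Gamma(\alpha^*)>0$, which can always be arranged for Arnold's type, locking needs no fine tuning. The proof of proposition 1 applies to all data with $|p|<c_1$, $|\psi-\alpha^*|<c_1$ and any $\theta$. Since $dI\,d\varphi=(\varepsilon/\lambda\Omega_*)\,dp\,d\theta$, these data form an open set of $(I,\varphi,\alpha)$ with measure of order $t_m(\varepsilon E_*)^{1/2}\ge\varepsilon^{1-\eta/2}$. This is far larger than the measure $O(\varepsilon L)$ of the whole layer $|E|\le C\varepsilon$.

(2) There is no conflict with [BBB]. In an anisochronous system the frequencies change as the actions drift, whereas locking uses the same return time throughout.

The role of arithmetic in the instability of linear hamiltonians is studied in [Bo], with a sequence of perturbations adapted to $\omega$. Here $f$ is fixed and may have only two harmonics in $\alpha$. The pendulum supplies the long periods.

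(3) Two points are left open. The function $\Lambda$ has jumps, and (3.4), (3.5) locate the corresponding changes of $T$ only up to a constant factor in $\varepsilon$. Also, for general $f$ we have determined the order of $T$ but not the constant.

(4) With three or more rotators, the single relation (5.2) no longer controls all the directions orthogonal to $\omega$. We do not know which arithmetic function then replaces $\Theta$.

## Appendix A1. Period and angle near the separatrix.

Let $\mathbf K$ be the complete elliptic integral of the first kind. For rotations $P=2k\mathbf K(k)$ with $k^2=2/(2+E)$. For librations $P=4\mathbf K(k)$ with $k^2=1+E/2$. On both families $dP/dE\neq0$, and it is negative for rotations.

Near $k=1$ one has $\mathbf K=K_1\log(1/k'^2)+K_2$, where $k'^2=1-k^2$ and $K_1,K_2$ are analytic in $k'^2$, with values $\frac12$ and $\log4$ at $0$; see [GR]. This gives (2.2). It also shows that the functions $\xi\mapsto P(E_0(1+\xi))-P(E_0)$, for $0<|E_0|\le\frac54$, are holomorphic on a fixed disk, with derivative bounded above and below in modulus. Hence $x$ is a coordinate on a fixed disk, and $|E'|\asymp|E_0|$ there.

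Let $\varphi(t;E)$ solve $\ddot\varphi=\sin\varphi$ with $\varphi(0)=\pi$ and $\dot\varphi(0)=\pm\sqrt{2E+4}$. Take $E=E(x)$ with $x$ complex, $|x|<c_0$. For real $t$ put $\Delta=\varphi(t;E)-\varphi(t;E_0)$ and $N=|\Delta|+|\dot\Delta|$.

As $\varphi(t;E_0)$ is real, $|\ddot\Delta|\le e^{|\Delta|}-1$. So $|\dot N|\le N(1+N)$ while $N\le1$. This gives $N(t)\le2N(0)e^{|t|}$ as long as the right side is at most $1$.

Now $N(0)\le Cc_0|E_0|$, and $e^{P_0/2}\le C/|E_0|$ by (2.2). So, for small $c_0$, $N\le1$ on $|t|\le P_0/2+1$. By the local existence theorem the solution extends, with $\mathrm{Im}\,\varphi$ bounded, to a complex neighborhood of this interval of fixed width.

For small $c_0$ that neighborhood contains $t=(P_0+x)\theta/2\pi$ whenever $x,\theta$ satisfy (4.2) and $|\mathrm{Re}\,\theta|\le\pi$. The periodicity of $e^{i\varphi}$ in $\theta$ extends from real $x$ by analyticity. Thus $f$ is holomorphic and uniformly bounded on (4.2).

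Finally, time and energy are conjugate, so $\{\theta,x\}=\Omega/E'$. This gives (4.3).

## Appendix A2. Proof of lemma 2.

We make $\lceil20L\rceil$ steps. Each reduces the radius in $x$ by an amount of order $r/L$ and the width of the strip by an amount of order $L^{-2}$, so that half of each remains at the end. Norms are suprema on the current domain.

Suppose that $H=H_0+\varepsilon Z_i+\varepsilon R_i$, with $H_0=\omega\cdot A+E(x)$. Initially $Z_0=0$ and $R_0=f$. Split $R_i=R'+R''+R'''$, where $R'$ and $R''$ collect the harmonics of order at most $L^4$ inside and outside $\mathcal L$.

There are $O(L^{12})$ such harmonics, so $\|R'\|,\|R''\|\le CL^{12}\|R_i\|$. On the reduced strip $\|R'''\|\le e^{-cL^2}\|R_i\|\le\zeta\|R_i\|$.

Solve $(\omega\cdot\partial_\alpha+\Omega\partial_\theta)\chi=R''$ term by term. Then $\|\chi\|\le CL^{12}\|R_i\|/\gamma$. Let $\Phi^u$ be the hamiltonian flow of $\varepsilon\chi$. It fixes $\alpha$ and commutes with translations of $A$. Since $\varepsilon|\Omega/E'|\le C\lambda^2$, Cauchy's estimates show that for $0\le u\le1$ it moves $x,\theta,A$ by $\|R_i\|$ times $O^*(\zeta r),O^*(\zeta),O^*(\varepsilon/\gamma)$. If $b_0$ is large, it therefore maps the reduced domain into the previous one, with half the margin to spare.

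Taylor's formula gives $H\circ\Phi^1=H_0+\varepsilon Z_{i+1}+\varepsilon R_{i+1}$, with

$$Z_{i+1}=Z_i+R',\qquad R_{i+1}=R'''+\varepsilon\int_0^1\{Z_i+R_i-(1-u)R'',\chi\}\circ\Phi^u\,du .$$

For functions independent of $A$ the bracket is $\{F_1,F_2\}=\frac{\Omega}{E'}(\partial_\theta F_1\,\partial_xF_2-\partial_xF_1\,\partial_\theta F_2)$. As long as $\|Z_i\|\le L^{13}$ and $\|R_i\|\le\|f\|$, Cauchy's estimates give

$$\|R_{i+1}\|\le L^{b}\zeta\,\|R_i\|$$

with an absolute exponent $b$.

Choose $b_0$ larger than $b+1$ and than all the exponents met above. Then $\|R_i\|\le(L^b\zeta)^i\|f\|\le e^{-i}\|f\|$, and the inductive bounds persist. Summing the geometric series gives the stated displacements and $Z=f_{\mathcal L}+O^*(\zeta)$. The implicit exponents are absolute, so we may take $b_0$ above them too. After the last step $\varepsilon\|R_i\|\le\varepsilon^{20}$. ∎
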